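\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathcal N}
\newcommand{\Oo}{\mathcal O}
\newcommand{\A}{\mathbf A_0}
\newcommand{\dd}{\mathfrak d}
\newcommand{\vphi}{\varphi}
\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\der}{\partial}
\newcommand{\ls}{\lesssim}
\DeclareMathOperator{\divg}{div}

\begin{document}
\title{Transonic shocks in divergent nozzles with edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove existence, uniqueness and stability of transonic shocks with prescribed exit pressure for the non-isentropic potential flow system in three-dimensional divergent nozzles whose cross-section is a curvilinear polygon with angles less than $\pi$. The wall may be perturbed, provided that no right angle becomes obtuse. The bound $\pi$ is sharp: one larger angle destroys the stability estimate. The main step is a H\"older estimate for the entropy, which is transported past obtuse edges by a velocity field with an unbounded gradient. For smooth cross-sections in any dimension, the proof extends the uniqueness theorem of Bae and Feldman from $\alpha\in(\frac12,1)$ to all $\alpha\in(0,1)$, and it requires no derivative of the exit pressure.
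\end{abstract}
\maketitle

\section{Introduction}

We study the steady inviscid flow of a polytropic gas in the divergent part of a de Laval nozzle. In the description of Courant and Friedrichs \cite[\S147]{CF}, a supersonic flow adapts to a suitably large exit pressure by passing through a transonic shock, and the exit pressure determines the position of the shock.

Bae and Feldman \cite{BF} introduced the non-isentropic potential flow system and justified this description for small perturbations of a cone with an arbitrary \emph{smooth} cross-section. They proved existence in weighted H\"older spaces of any exponent $\alpha\in(0,1)$, and uniqueness for $\alpha>\frac12$. For the full Euler system there are results in two dimensions \cite{LXY13}, under axial symmetry \cite{WXX}, in a spherical shell \cite{LXY16}, in a cylindrical sector \cite{WX}, and in a hemispherical shell \cite{W}. Rectangular ducts are considered in \cite{CY,WY}. In the three-dimensional results with edges that we know of, the walls are flat and meet at right angles, so that solutions can be extended by reflection.

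A divergent nozzle with flat walls is usually not of this kind. All four dihedral angles of the pyramid $\{|X_2|<k_2X_1,\ |X_3|<k_3X_1\}$ are obtuse. At distance $\ell$ from an edge of angle $\omega\in(\frac\pi2,\pi)$, the leading term of the transverse velocity has size $\ell^{\pi/\omega-1}$. Its gradient is unbounded along the whole edge, which is itself a streamline. The transport theory of \cite{BF} requires a bound for this gradient which is uniformly integrable along streamlines, so it does not apply. A merely bounded weak solution of the transport equation is not sufficient either: the entropy enters the exit condition, and bounded boundary data do not give a bounded velocity.

In this paper we solve the problem of \cite{BF} for polygonal cross-sections with angles less than $\pi$, and we show that the stability estimate fails whenever an angle exceeds $\pi$. For smooth cross-sections we remove the restriction $\alpha>\frac12$ and the differentiability of the exit pressure.

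There are two main points. Near an obtuse edge, the singular part of the velocity is a time-dependent multiple of one vector field. It becomes a translation when the stream function and the time of flight of this field are used as coordinates. The nonlinear correction may still have an unbounded gradient. However, the edge repels the particles, and an inequality of Morawetz type shows that this gradient is integrable along each streamline. Almost conserved distances to the boundary, and changes of variables adapted to a corner, have been used for the planar incompressible Euler equations by Lacave and Zlato\v{s} \cite{LZ} and by Agrawal and Nahmod \cite{AN}. We take from \cite{BF} the treatment of streamlines away from the edges and the use of separation of variables for the linearized problem. The reflection at the ends of the nozzle follows \cite{ChF,BF}.

Section \ref{s:main} contains the main theorems. In Section \ref{s:fbp} we solve a free boundary problem for the potential, and in Section \ref{s:tr} we solve the transport equation. Existence is proved in Section \ref{s:ex} and uniqueness in Section \ref{s:un}. Section \ref{s:re} concerns angles larger than $\pi$. Two linear lemmas are proved in the Appendix.

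\section{Main theorems}\label{s:main}

\subsection{The non-isentropic potential flow system}
Fix $\gamma>1$ and the Bernoulli constant $B_0>0$. We describe a flow by its potential $\vphi$ and its entropy $s$. The enthalpy, pressure, density and sound speed are given by
\[
h=B_0-\tfrac12|\nabla\vphi|^2,\quad p=e^{-s}h^{\frac\gamma{\gamma-1}},\quad
\rho=\frac{\gamma p}{(\gamma-1)h},\quad c^2=(\gamma-1)h .
\]
The system of \cite{BF} is
\begin{equation}\label{sys}
\divg\big(h^{\frac1{\gamma-1}}\nabla\vphi\big)=0,\qquad \nabla\vphi\cdot\nabla s=0 .
\end{equation}
Across a shock with unit normal $\nu$, the quantities $\vphi$, $\rho\,\der_\nu\vphi$ and $\rho(\der_\nu\vphi)^2+p$ are continuous. Let the subscript $-$ denote the upstream state, and let $M_\nu=\der_\nu\vphi_-/c_->1$. By the classical normal shock relations, the entropy jump is $\Sigma(M_\nu)$ for a smooth function $\Sigma$ with $\Sigma'>0$. At fixed entropy and tangential velocity, the normal mass flux is strictly increasing in a subsonic normal velocity. So, near a transonic normal shock, the jump conditions are equivalent to
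\begin{equation}\label{rh}
\vphi=\vphi_-,\quad s=s_-+\Sigma(M_\nu),\quad
h^{\frac1{\gamma-1}}\der_\nu\vphi=e^{\Sigma(M_\nu)}h_-^{\frac1{\gamma-1}}\der_\nu\vphi_- .
\end{equation}

\subsection{Nozzles and radial transonic shock solutions}
For $X\in\R^n$ put $x=|X|$ and $y=X/|X|$. Let $\N=(r_0,r_1)\times\Lambda$, where $0<r_0<r_1$ and $\Lambda\subset\mathbb S^{n-1}$ is open and connected. We consider two cases.
\begin{itemize}
\item[(S)] $n\ge2$ and $\der\Lambda$ is smooth.
\item[(P)] $n=3$ and $\Lambda$ is a Lipschitz domain bounded by finitely many closed smooth arcs. These meet at corners $y_j$ with interior angles $\omega_j\in(0,2\pi)\setminus\{\pi\}$.
\end{itemize}
The segments $\{y=y_j\}$ are called the \emph{edges}.

We fix a \emph{background solution} as in \cite[\S2.4]{BF}. It consists of a radial supersonic flow $(\vphi_0^-,s^-)$ and a radial subsonic flow $(\vphi_0^+,s^+)$, joined by a shock at $x=r_s\in(r_0,r_1)$. Both flows extend slightly beyond $r_s$. Denote their speeds by $q_\pm(x)>0$, their Mach numbers by $M_\pm(x)$, their pressures and densities by $p_0^\pm,\rho_0^\pm$, and the exit pressure by $p_c$. The fluxes $j_\pm=x^{n-1}h_\pm^{1/(\gamma-1)}q_\pm$ are constant. Since $M_-'>0$,
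\begin{equation}\label{c1}
c_1:=\frac{d}{dx}\Sigma(M_-(x))\Big|_{x=r_s}>0,\qquad q_*:=q_-(r_s)-q_+(r_s)>0 .
\end{equation}

\subsection{Main theorems}
A perturbed nozzle is the image $\Psi(\N)$ under a diffeomorphism. We work in $\N$, and we understand \eqref{sys} and \eqref{rh} with respect to the pull-back $g$ of the Euclidean metric. Fix a small $\delta_*>0$. An \emph{incoming flow} is a supersonic solution $(\vphi_-,s_-)$ in $\N\cap\{x<r_s+\delta_*\}$ which is tangent to the wall.

\begin{definition}\label{def}
A transonic shock solution with exit pressure $p_{ex}$ consists of $f\in C^1(\overline\Lambda)$ and a subsonic solution of \eqref{sys} in $\N^+=\N\cap\{x>r_s+f(y)\}$ such that
\begin{itemize}
\item[(i)] $\vphi\in C^1(\overline{\N^+})\cap C^2(\N^+)$ and $s\in C(\overline{\N^+})\cap C^1(\N^+)$;
\item[(ii)] \eqref{rh} holds on $\{x=r_s+f(y)\}$;
\item[(iii)] $\nabla\vphi$ is tangent to the wall, and $p=p_{ex}$ on $\{x=r_1\}$.
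\end{itemize}
\end{definition}

We write $|\cdot|_{k,a}$ for the $C^{k,a}$ norm, $|\cdot|_a=|\cdot|_{0,a}$, and $[\cdot]_a$ for the H\"older seminorm. Fix $\alpha\in(0,1)$. In case (S) the size of the perturbation is
\[
\sigma=|\Psi-\mathrm{Id}|_{2,\alpha}+|\vphi_--\vphi_0^-|_{3,\alpha}+|p_--p_0^-|_{2,\alpha}+|p_{ex}-p_c|_{\alpha}.
\]
In case (P) we replace the first three norms by $C^6$ norms, and in Theorems \ref{t1} and \ref{t2} we assume:
\begin{itemize}
\item[(H)] $\omega_j<\pi$ for all $j$. If $\omega_j=\frac\pi2$, the dihedral angle of $\Psi(\N)$ along the corresponding edge is at most $\frac\pi2$.
\end{itemize}
The second condition is void if $\Lambda$ has no right angle, and it holds if $\Psi=\mathrm{Id}$. Put
\begin{equation}\label{beta0}
\beta_0=\frac16\min\Big\{\alpha,\ \min_j\Big(\frac\pi{\omega_j}-1\Big),\ \min_{\omega_j>\pi/2}\Big(\frac{2\omega_j}\pi-1\Big)\Big\},
\end{equation}
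where empty minima are omitted, and fix any $\beta\in(0,\beta_0]$. Constants depend only on $n,\gamma,\N,\delta_*,\alpha,\beta$ and the background solution. We write $u\ls v$ for $u\le Cv$, and $u\approx v$ for $u\ls v\ls u$.

\begin{theorem}[Existence]\label{t1}
Assume {\rm(S)}, or {\rm(P)} and {\rm(H)}. There are $\sigma_1,C>0$ such that, if $\sigma\le\sigma_1$, there is a transonic shock solution with
\begin{equation}\label{est}
|f|_{1,\beta}+|\vphi-\vphi_0^+|_{1,\beta;\N^+}+|p-p_0^+|_{\beta;\N^+}+|\rho-\rho_0^+|_{\beta;\N^+}\le C\sigma .
\end{equation}
\end{theorem}

\begin{theorem}[Uniqueness]\label{t2}
Under the same assumptions there are $\sigma_2,\delta_0>0$ such that, if $\sigma\le\sigma_2$, exactly one transonic shock solution satisfies
$|f|_{1,\beta}+|\vphi-\vphi_0^+|_{1,\beta;\N^+}\le\delta_0$.
\end{theorem}

The hypotheses of \cite[Theorem 1]{BF} make $\sigma$ small in case (S), and its conclusions (a) and (c) make $f$ and $\vphi-\vphi_0^+$ small in $C^{1,\alpha}$. Hence Theorem \ref{t2} has the following consequence.

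\begin{corollary}
The uniqueness theorem \cite[Theorem 2]{BF} holds for every $\alpha\in(0,1)$ and every $n\ge2$.
\end{corollary}

If one angle exceeds $\pi$, then \eqref{est} fails even in the $C^1$ norm.

\begin{theorem}[Re-entrant edges]\label{t3}
Assume {\rm(P)} with $\omega_j>\pi$ for some $j$. Let $\Psi=\mathrm{Id}$ and $(\vphi_-,s_-)=(\vphi_0^-,s^-)$. There are $\varpi_0\in C_c^\infty(\Lambda)$ and $c_0>0$ such that, for $0<\varepsilon\le1$, any transonic shock solution with $p_{ex}=p_ce^{\varepsilon\varpi_0}$ satisfies
\[
\|f\|_{C^1}+\|\vphi-\vphi_0^+\|_{C^1(\N^+)}\ge c_0\sqrt\varepsilon .
\]
\end{theorem}

\begin{remark}\rm
As in \cite{BF}, the incoming flow is part of the data. The radial flow is admissible if $\Psi=\mathrm{Id}$ for $x<r_s+\delta_*$. Other examples are the stream tubes of smooth supersonic flows in a slightly wider cone. We do not treat a right angle that is opened by $\Psi$, where the last exponent in \eqref{beta0} degenerates. Nor do we treat general convex cross-sections, corners for $n\ge4$, or the full Euler system.
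\end{remark}

\subsection{Framework of the proof}
We write the entropy on the exit as
\begin{equation}\label{e}
s(r_1,y)=s^++c_1f(y)+e(y).
\end{equation}
The term $c_1f$ is the linear effect of the displacement of the shock, and $e$ is the unknown of a fixed point problem.

(Step 1) Given $e$, we solve a free boundary problem for $(f,\vphi)$.

(Step 2) We transport the entropy from the shock to the exit. Then \eqref{e} defines a new function $\mathcal Te$. The H\"older exponent decreases in this step, so in Step 1 we obtain the exponent $4\beta$ near the shock from the exponent $\beta$ at the exit.

(Step 3) The Schauder fixed point theorem applies to $\mathcal T$.

(Step 4) $\mathcal T$ is a contraction in a norm which allows unbounded functions.

\section{Free boundary problem for $\vphi$}\label{s:fbp}

Let $\Omega=(r_s,r_1)\times\Lambda$, with points $z=(x,y)$, ends $S_0=\{x=r_s\}$ and $\Gamma_{ex}=\{x=r_1\}$, and wall $\Gamma_w$. In $\Omega$, gradients, divergences, the normal $\mathbf n$ and balls $B(z,R)$ refer to the product metric. Norms on a ball are taken over its intersection with the domain. Set
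\begin{gather*}
d(y)=\operatorname{dist}(y,\der\Lambda),\qquad \ell(y)=\min_j\operatorname{dist}(y,y_j),\\
T(x)=\min\{x-r_s,r_1-x\},\qquad \dd=\min\{T,\ell\}.
\end{gather*}
The distance to an empty set is taken to be $1$.

\subsection{Nonlinear boundary problem in a fixed domain}
Let $\zeta(x)$ be smooth, equal to $1$ near $r_s$ and to $0$ near $r_1$. Put $\Theta(t)=(\vphi_0^--\vphi_0^+)(r_s+t)$, so that $\Theta(0)=0$ and $\Theta'(0)=q_*$. To a function $\psi$ which is small in $C^1(\overline\Omega)$ we associate $f=\psi(r_s,\cdot)$ and
\begin{equation}\label{str}
\begin{gathered}
\Phi(z)=(x+\zeta(x)\psi(z),y),\\
\vphi\circ\Phi=\vphi_0^+\circ\Phi+\Theta(\psi)+\zeta(x)(\vphi_--\vphi_0^-)(r_s+\psi,y).
\end{gathered}
\end{equation}
Then $\Phi$ maps $\Omega$ diffeomorphically onto $\N^+$, and $\vphi=\vphi_-$ on the shock. Conversely, suppose that $f$ and $\vphi-\vphi_0^+$ are small in $C^1$ or $C^{1,\beta}$, and that $\vphi=\vphi_-$ on the shock. Extend $\vphi$ across the shock and solve \eqref{str} for $\psi(z)$ by the implicit function theorem. This gives $\psi$ with $\psi(r_s,\cdot)=f$, whose norm is bounded by a constant times the sum of these norms and $\sigma$.

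Pull back the flux form of $h^{1/(\gamma-1)}\nabla\vphi$ by $\Phi$, and let $J=(J^x,J^y)$ be the vector field which represents it in the product metric. It is a function of $(z,\psi,\nabla\psi)$. The background flux form is $j_+$ times the volume form of $\Lambda$, and $\Phi$ preserves this form. Therefore
\begin{gather*}
J=j_+\der_x+\A\nabla\psi+F(z,\psi,\nabla\psi),\qquad
\A\nabla\psi=(a_1\psi_x,a_2\nabla_y\psi),\\
a_1(x)=\frac{q_*j_+(1-M_+^2)}{q_+}>0,\qquad a_2(x)=\frac{q_*j_+}{x^2q_+}>0,
\end{gather*}
where $F$ is a \emph{remainder}. By this we mean the sum of two functions. The first is smooth and vanishes to second order at $(\psi,\nabla\psi)=0$. The second, with its derivatives in $\nabla\psi$ of any fixed order, is $O(\sigma)$ as a function of $(z,\psi)$, in $C^{1,\alpha}$ in case (S) and in $C^5$ in case (P).

For the radial incoming flow, $M_\nu$ has no term linear in $\nabla f$. So \eqref{rh} and \eqref{c1} give, on $S_0$,
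\begin{equation}\label{s0}
s=s_0:=s^++c_1f+K_2(y,f,\nabla f),\qquad J^x=j_+(1+c_1f)+K_0(y,f,\nabla f),
\end{equation}
with remainders $K_0,K_2$. On $\Gamma_{ex}$ put $\varpi=\log(p_{ex}/p_c)$ and $\mathcal B=\frac\gamma{\gamma-1}\log(h/h_+)$. In view of \eqref{e}, the exit condition is $\mathcal B=c_1f+e+\varpi$. The linear part of $\mathcal B$ is $-\gamma M_+^2q_*\psi_x/q_+$. Hence $K_1:=J^x-j_++c_2\mathcal B$ is a remainder for
$c_2=j_+(1-M_+^2)/(\gamma M_+^2)|_{x=r_1}>0$.

With $\mu_0=j_+c_1>0$ and $\mu_1=c_1c_2>0$ we arrive at
\begin{equation}\label{lin}
\begin{aligned}
\divg(\A\nabla\psi+F)&=0&&\text{in }\Omega,\\
(\A\nabla\psi+F)\cdot\mathbf n&=0&&\text{on }\Gamma_w,\\
a_1\psi_x+F^x&=\mu_0\psi+k_0&&\text{on }S_0,\\
a_1\psi_x+F^x&=-\mu_1\psi(r_s,\cdot)+k_1&&\text{on }\Gamma_{ex},
\end{aligned}
\end{equation}
where
\begin{equation}\label{nl}
F=F(z,\psi,\nabla\psi),\qquad k_0=K_0,\qquad k_1=K_1-c_2(e+\varpi).
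\end{equation}

\subsection{The linear problem}
On a ball of radius $R$ we write $|v|'_a=|v|_0+R^a[v]_a$.

\begin{lemma}\label{l:loc}
Let $0<a<1$, $z\in\overline\Omega$, and let $R$ be small. If $B(z,2R)$ meets the edge $\{y=y_j\}$, assume $a<\pi/\omega_j-1$. Let $\psi$ be an $H^1$ solution of $\divg(\A\nabla\psi+F)=0$ in $B(z,R)\cap\Omega$ with $(\A\nabla\psi+F)\cdot\mathbf n=k$ on $\der\Omega$, where $k$ is of class $C^a$ on each face. Then
\[
|\nabla\psi|'_{a;B(z,R/2)}\le C_a\big(R^{-n/2}\|\nabla\psi\|_{L^2(B(z,R))}+|F|'_a+|k|'_a\big).
\]
\end{lemma}

The proof is in the Appendix. We use the lemma with three standard supplements. By Caccioppoli's inequality, the first term on the right can be replaced by $R^{-1}\operatorname{osc}\psi$. If $\psi\in C^{1,a}$, small $C^a$ multiples of $\nabla\psi$ in $F$ and $k$ can be absorbed. Finally, we may subtract from $\psi$ its first order Taylor polynomial, and then the lemma bounds $R^a[\nabla\psi]_a$ in terms of the oscillation of $\nabla\psi$.

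Put $T_1=r_1-x$ and $\ell_1=\min\{T_1,\ell\}$, and define
\[
\|v\|=|v|_\beta+\sup_z T_1^{3\beta}\Big([v]_{4\beta;B(z,T_1/2)}+\ell_1^{1-5\beta}[v]_{1-\beta;B(z,\ell_1/2)}\Big).
\]
The last term is omitted in case (S). We use the same norm for functions on $S_0$. Clearly $\|uv\|\ls\|u\|\|v\|$.

\begin{lemma}\label{l:lin}
For any Lipschitz domain $\Lambda$ and given $(F,k_0,k_1)$, problem \eqref{lin} has a unique weak solution, and
\begin{equation}\label{energy}
\|\psi\|_{H^1}\ls\|F\|_{L^2}+\|k_0\|_{(H^{1/2})'}+\|k_1\|_{(H^{1/2})'} .
\end{equation}
Under the assumptions of Theorem \ref{t1},
\[
|\psi|_{1,\beta}\ls|F|_\beta+|k_0|_\beta+|k_1|_\beta,\qquad
|\psi|_0+\|\nabla\psi\|\ls\|F\|+\|k_0\|+|k_1|_\beta .
\]
\end{lemma}

\begin{proof}
Without the term $\mu_1\psi(r_s,\cdot)$ the problem is coercive on $H^1$, and this term is compact. So for \eqref{energy} it suffices to show that the homogeneous problem has only the zero solution. Let $e_k$ be the Neumann eigenfunctions of $\Lambda$, with eigenvalues $\nu_k\ge0$. The coefficient $u(x)=\int_\Lambda\psi e_k$ satisfies
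\begin{equation}\label{ode}
(a_1u')'=\nu_ka_2u,\qquad a_1u'(r_s)=\mu_0u(r_s),\qquad a_1u'(r_1)=-\mu_1u(r_s).
\end{equation}
If $u(r_s)>0$, the first two relations keep $u$ and $u'$ positive, which contradicts the third. The same applies to $-u$. So $u(r_s)=u'(r_s)=0$ and $u=0$.

The $C^{1,\beta}$ estimate follows from \eqref{energy} and Lemma \ref{l:loc}. We apply the lemma first away from $\Gamma_{ex}$, where $\mu_0\psi$ is a lower order term, and then near $\Gamma_{ex}$. For the last estimate we subtract Taylor polynomials. The lemma with $a=4\beta$, on balls of radius comparable to $T_1$, bounds the first weighted seminorm. Then the lemma with $a=1-\beta$, on balls of radius comparable to $\ell_1$ which avoid the edges, bounds the second.
\end{proof}

\subsection{Solution of the free boundary problem}
Near a corner we use a smooth chart in which $y_j=0$, the set $\Lambda$ is a straight sector, and the metric is Euclidean at $0$. For fixed $x$ we write $u=\Oo(M)$, where $M$ is a function of the radius, if the $C^{2,\beta}$ norm of $y\mapsto u(x,ry)$ on $\{\frac12<|y|<1\}$ is at most $CM(r)$ for all $r$ under consideration.

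\begin{proposition}\label{p:fbp}
There are $\delta_1,\delta_2>0$ with the following property. Let $\sigma\le\delta\le\delta_1$ and $|e|_\beta\le\delta$. Then \eqref{lin}, \eqref{nl} has a unique solution $\psi=\psi(e)$ with $|\psi|_{1,\beta}\le\delta_2$. It satisfies $|\psi|_0+\|\nabla\psi\|\ls\delta$, and $e\mapsto\psi(e)$ is a $C^1$ map from $C^\beta$ to $C^{1,\beta}$. Put
\[
W=J^y/J^x,\qquad A(x)=\delta\,T(x)^{\beta-1}.
\]
The field $W$ is tangent to $\Gamma_w$, and the following hold.
\begin{itemize}
\item[(a)] $|W|\ls\delta$ and $|\nabla W|+\dd^{\beta/2}[\nabla W]_{\beta/2;B(z,\dd/2)}\ls\delta\,\dd^{\beta-1}$.
\item[(b)] $|\nabla s_0|\ls\delta d^{4\beta-1}$ and $[\nabla s_0]_{\beta/2;B(y,d/2)}\ls d^{-2}$. In case {\rm(P)} also $|\nabla s_0|\ls\delta\ell^{4\beta-1}(\ell/d)^\beta$.
\item[(c)] In the chart at a corner, for $\ell<T/4$, we have $\nabla\psi_x=\Oo(A)$ and $\nabla_y\psi-\nabla_y\psi(x,0)=\Oo(\delta\ell^\beta)$. In particular $|\der_xW|\ls A$ there.
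\end{itemize}
\end{proposition}

\begin{proof}
In both pairs of norms of Lemma \ref{l:lin}, a remainder defines a $C^1$ map of $\psi$. Its value at $0$ is $O(\sigma)$, and its derivative on a ball of radius $\delta'$ is $O(\sigma+\delta')$. In case (S) this uses $4\beta<\alpha$. The contraction principle gives existence in the stronger norm and uniqueness in $C^{1,\beta}$. The implicit function theorem gives the dependence on $e$.

A difference quotient of $\psi$, in a direction tangent to the faces under consideration, solves a linear problem of the form in Lemma \ref{l:loc}. The coefficients are perturbed by $O(\delta)$ in $C^\beta$, and the remaining terms are $O(\delta)$ in $C^\beta$. So on a ball of radius $R$ its gradient is bounded in $|\cdot|'_\beta$ by $C(R^{-1}\operatorname{osc}\nabla\psi+\delta)$. We use this three times.

For (a), take $R\approx\dd$. The oscillation is $O(\delta\dd^\beta)$, and the second normal derivative at the wall is obtained from the equation. In case (P), higher order Schauder estimates on the same balls give the second bound in (c).

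For (b), take a ball centered on $S_0$ with $R\approx d$. The oscillation is $O(\delta d^{4\beta})$, and in case (P) it is $O(\delta\ell^{5\beta-1}d^{1-\beta})$. This bounds $\nabla^2f$, and (b) follows from \eqref{s0}.

For the first bound in (c), take the direction $\der_x$ and a ball centered on the edge with $R\approx T$. This gives $|\nabla\psi_x|\ls A$. Higher order Schauder estimates for $\psi_x$, on balls of radius comparable to $\ell$, then give $\nabla\psi_x=\Oo(A)$.
\end{proof}

We reduce $\delta_1$ finitely many times below without further mention. Note that $\int_{r_s}^{r_1}A\,dx\ls\delta$.

\section{Transport equation for the entropy}\label{s:tr}

Let $\psi=\psi(e)$ be as in Proposition \ref{p:fbp}. The function $S=s\circ\Phi$ has to solve
\begin{equation}\label{tr}
\der_xS+W\cdot\nabla_yS=0\quad\text{in }\Omega,\qquad S(r_s,\cdot)=s_0 .
\end{equation}
We regard $x$ as a time and also denote it by $t$. A \emph{trajectory} is a solution of $X'(t)=W(t,X(t))$.

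\begin{proposition}\label{p:tr}
The trajectory through any point of $[r_s,r_1]\times\Lambda$ is unique and stays in the open set $\Lambda$ for $r_s\le t\le r_1$. So \eqref{tr} has a unique solution. There is a constant $N$ such that, for the trajectory with $X(r_1)=y\in\Lambda$ and all $t$, the following hold.
\begin{itemize}
\item[(a)] $|\nabla S(t,X(t))|\ls\delta\,d(X(t))^{\frac32\beta-1}$.
\item[(b)] Let $\xi$ be a vector field on $\Lambda$ which is tangent to $\der\Lambda$, with $|\xi|\le1$ and, in case {\rm(P)}, $\dd(t,\cdot)|\nabla\xi|\le1$. Then
$|(\xi\cdot\nabla_yS)(t,X(t))|\ls\delta\,d(y)^{\frac32\beta-1}$.
\item[(c)] $d(X(t))\gtrsim d(y)^N$, and the derivative of the flow along $X$ between any two times is at most $Cd(y)^{-N}$.
\end{itemize}
\end{proposition}

Part (b) does not follow from (a), since $d(X(t))$ can be much smaller than $d(y)$.

\subsection{The velocity near an edge}
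The following form of Kondrat'ev's expansion \cite{K} is proved in the Appendix.

\begin{lemma}\label{l:sec}
Let $\lambda$ lie in a compact subset of $(1,\infty)$, and put $P=\vr^\lambda\cos\lambda\theta$ on the sector $\{0<\vr<1,\ 0<\theta<\pi/\lambda\}$. Suppose that $|v|\ls\epsilon$, that $\divg(\nabla v+\mathbf N)=G$, and that $(\nabla v+\mathbf N)\cdot\mathbf n=0$ on the sides. Suppose also that $\mathbf N=\Oo(M/\vr)$ and $G=\Oo(M/\vr^2)$, with $M(1)\ls\epsilon$. Then the following hold for $\vr<\frac12$.
\begin{itemize}
\item[(i)] If $M=\epsilon\vr^\mu$ with $1\le\mu\le\lambda$, then $\nabla v=\Oo(\epsilon\vr^{\mu-1}|\log\vr|)$.
\item[(ii)] If $M$ is a nonnegative combination of at most three powers $\vr^{\mu}$, with exponents in a compact subset of $(\lambda,2\lambda)$, then
$\nabla v=a\nabla P+\Oo(M/\vr+\epsilon\vr^{2\lambda-1})$ for a constant $a$ with $|a|\ls\epsilon$.
\end{itemize}
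\end{lemma}

Fix a corner and its chart. Let $(g^{ik})$ be the $y$-block of $g^{-1}$ at the point $\Phi(t,0)$. It gives the inner products of the conormals of the two faces. Hence the opening $\omega(t)$ of the sector, in the metric dual to $(g^{ik})$, is the dihedral angle of the nozzle. Let $(\vr,\theta)$ be polar coordinates for this metric, normalized to have determinant one, with $0<\theta<\omega(t)$. They are the Euclidean polar coordinates of $L(t)y$ for a matrix $L(t)$. With $\lambda(t)=\pi/\omega(t)$ we have
\begin{equation}\label{L}
|L-I|+|L'|+|\lambda-\pi/\omega_j|+|\lambda'|\ls\delta .
\end{equation}
Put $w=\log\vr$ and $\vt=\lambda\theta\in(0,\pi)$. Then $\vr\approx\ell$ and $\sin\vt\approx d/\ell$. The gradient of $P$ is
\begin{equation}\label{Z}
Z=\lambda\vr^{\lambda-2}\big(\cos\vt\,\der_w-\lambda\sin\vt\,\der_\vt\big).
\end{equation}
For a small constant $c_*>0$, we call $\{\ell<c_*T\}$ the \emph{zone} of the edge.

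\begin{lemma}\label{l:edge}
If $\omega_j\le\frac\pi2$, then $|\nabla_yW|\ls A(1+|\log\ell|)$ in the zone. If $\omega_j>\frac\pi2$, there is a function $a(t)$ such that in the zone
\begin{equation}\label{W}
W=a(t)Z+\Oo(K\vr),\qquad K:=A+a^2\vr^{2\lambda-3},\qquad |a|\vr^{\lambda-1}+K\vr\ls\delta .
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1.} At the edge $J^y$ is tangent to both sides, so $J^y(t,0)=0$. Write the second line of \eqref{str} as $\vphi\circ\Phi=\Xi(z,\psi)$. Differentiation shows that $\vphi_x\circ\Phi$ is a function of $(z,\psi,\psi_x)$ only, and that
\[
(\nabla_y\vphi)\circ\Phi=\nabla_y\Xi+(\Xi_\psi-\zeta\vphi_x\circ\Phi)\nabla_y\psi,\qquad
\Xi_\psi-\zeta\vphi_x\circ\Phi=q_*+O(\delta).
\]
Since $\Phi$ preserves $y$, the field $J^y$ is a positive multiple of $(g^{ix}\vphi_x+g^{ik}\der_k\vphi)\circ\Phi$. It follows that, at the edge, $\der J^y/\der(\nabla_y\psi)$ is a positive multiple of $(g^{ik})$.

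Fix $t$, and let $v(y)=\psi(t,y)-\psi(t,0)-\nabla_y\psi(t,0)\cdot y$. Freeze at the edge all arguments of $J$ except $\nabla_y\psi$. By Proposition \ref{p:fbp}(c), this causes an error $\Oo(A\vr)$. In the coordinates $L(t)y$ we obtain
\begin{equation}\label{Jy}
\begin{aligned}
J^y&=c(t)\big(\nabla v+Q(\nabla v)\big)+\Oo(A\vr),\\
J^x&=J^x(t,0)+Q_1(\nabla v)+\Oo(A\vr).
\end{aligned}
\end{equation}
Here $c(t)\approx1$, the functions $Q,Q_1$ are smooth, $Q$ vanishes to second order at $0$, and $Q_1(0)=0$. Moreover $J^y\cdot\mathbf n=0$ on the sides. Since $\divg J=0$, the Euclidean divergence of $J^y$ is $\Oo(A)$.

\textbf{Step 2.} Divide $y$ and $v$ by a small fixed multiple of $T$, and put $\epsilon=AT=\delta T^\beta$. On the unit sector, $\nabla v=\Oo(\epsilon\vr^\beta)$, and Lemma \ref{l:sec} applies with
\[
\mathbf N=Q(\nabla v)+\Oo(\epsilon\vr),\qquad G=\Oo(\epsilon).
\]
If $\nabla v=\Oo(\epsilon\vr^{\mu-1})$, we may take $M=\epsilon\vr^{\min\{\mu+\beta,2\}}$. We iterate this a bounded number of times, shrinking the sector each time.

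If $\omega_j\le\frac\pi2$, then $\lambda\ge2$ by (H) and \eqref{L}. Part (i) leads to $\nabla v=\Oo(\epsilon\vr|\log\vr|)$.

If $\omega_j>\frac\pi2$, part (i) leads to $\mu=\lambda-\beta/2$. Part (ii) then gives a constant $a$, with $|a|\ls\epsilon$, such that
\begin{equation}\label{v1}
\nabla(v-aP)=\Oo\big(\epsilon\vr+a^2\vr^{2\lambda-2}+\epsilon\vr^{\mu-1}\big)
\end{equation}
for $\mu=\lambda+\beta/2$. Now $Q(a\nabla P)=\Oo(a^2\vr^{2\lambda-2})$, and $Q(\nabla v)-Q(a\nabla P)$ is bounded by $\epsilon\vr^\beta$ times the right side of \eqref{v1}. So we may take
\[
M=\epsilon\vr^2+a^2\vr^{2\lambda-1}+\epsilon\vr^{\min\{\mu+\beta,2\}} .
\]
All three exponents lie in $(\lambda,2\lambda)$. Hence \eqref{v1} holds with $\min\{\mu+\beta,2\}$ in place of $\mu$, and after finitely many steps it holds with $\mu=2$.

Finally we undo the scaling, use \eqref{Jy}, and multiply $a$ by $c(t)/J^x(t,0)$. This gives both assertions.
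\end{proof}

\subsection{Trajectories near an obtuse edge}
Let $\omega_j>\frac\pi2$, and put
\[
m=\frac2\lambda-1\in(3\beta,1),\qquad \eta=\vr^\lambda\sin\vt .
\]
For a vector $\xi$ and a function $u$ on the cross-section, define
\[
|\xi|_*=\vr^{\lambda m}\big(|\xi^w|+\sin^{m-1}\!\vt\,|\xi^\vt|\big),\qquad
|du|_*=\vr^{-\lambda m}\big(|u_w|+\sin^{1-m}\!\vt\,|u_\vt|\big).
\]
These norms are dual up to a factor $2$.

\begin{lemma}\label{l:zone}
Let a trajectory lie in $\Lambda$ and in the zone during a time interval $I$. Then $\int_IK\,dt\ls\delta$ along it. For $t,t'\in I$ and every solution $\xi$ of the linearized equation $\xi'=(\xi\cdot\nabla_y)W$,
\begin{equation}\label{zone}
\eta(t)\ls\eta(t')^{1-C\delta},\qquad |\xi(t)|_*\ls\eta(t')^{-C\delta}|\xi(t')|_* .
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1.} Consider the radial velocity $U=W\cdot y/|y|$, which satisfies $|U|\ls\delta$. By \eqref{Z},
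\[
Z(Z\vr)=\lambda^2\vr^{2\lambda-3}\big((\lambda-1)\cos^2\vt+\lambda\sin^2\vt\big).
\]
Since $|y|-\vr=\Oo(\delta\vr)$, we get $Z(Z|y|)\gtrsim\vr^{2\lambda-3}$. Using $|\der_tW|\ls A$ and \eqref{W}, we find along the trajectory
\[
\frac{dU}{dt}=a^2Z(Z|y|)+O(A+\delta K)\ge\frac1Ca^2\vr^{2\lambda-3}-CA .
\]
Integration gives $\int_IK\,dt\ls\delta$.

\textbf{Step 2.} In the coordinates $(t,w,\vt)$, the field $\der_t+W$ has the form
\[
V=\der_t+aZ+\mathcal R .
\]
By \eqref{L} and \eqref{W}, the local $C^2$ norm of $\mathcal R$ in $(w,\vt)$ is at most $CK$. Both $V$ and $Z$ are tangent to $\{\vt=0\}$ and $\{\vt=\pi\}$. So the local $C^1$ norm of $\mathcal R^\vt/\sin\vt$ is also at most $CK$. Since $Z\eta=0$,
\[
|V\log\eta|\ls K+\delta|\log\eta| .
\]
Gronwall's inequality gives the first bound in \eqref{zone}.

\textbf{Step 3.} Note that $\lambda m=2-\lambda$. Define the time of flight
\[
\tau=\vr^{\lambda m}H,\qquad H=\lambda^{-2}\sin^m\!\vt\int_\vt^{\pi/2}\sin^{-1-m}\!u\,du .
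\]
Then $\sin\vt\,H_\vt=mH\cos\vt-\lambda^{-2}$, so $Z\tau=1$. Since $0<m<1$, termwise integration near $\vt=0$ and $\vt=\pi$ shows that $H=H_0+H_1\sin^m\vt$, with $H_0,H_1$ smooth in $(\vt,\lambda)$. Thus both $u=\tau$ and $u=\eta^m$ have the form
\[
u=\vr^{\lambda m}\big(H_0+H_1\sin^m\vt\big).
\]
For any function of this form, $|du|_*$ is bounded by the local $C^1$ norms of $H_0$ and $H_1$. By Step 2, $\mathcal Ru$ has the same form, with coefficients of size $CK$ in $C^1$. The derivative $\der_t$ acts only through $\lambda$, and produces at worst the factors $\lambda'\log\vr$ and $\lambda'\log\sin\vt$. Finally, $aZu$ equals $a(t)$ or $0$, so its differential on the cross-section vanishes. Therefore
\begin{equation}\label{dVu}
|du|_*\ls1,\qquad |d(Vu)|_*\ls K+\delta|\log\eta|\qquad\text{for }u=\tau,\ \eta^m .
\end{equation}

In the coframe $(\vr^{\lambda m}dw,\ \vr^{\lambda m}\sin^{m-1}\vt\,d\vt)$, the form $d\eta^m$ has components $m(\lambda\sin^m\vt,\cos\vt)$. In the dual frame, $Z$ has components $\lambda(\cos\vt,-\lambda\sin^m\vt)$. Since $Z\tau=1$, the determinant of $(d\tau,d\eta^m)$ in this coframe is $m/\lambda$. Hence
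\[
|\xi|_*\approx|d\tau(\xi)|+|d\eta^m(\xi)| .
\]
Along the linearized flow, $\frac d{dt}du(\xi)=d(Vu)(\xi)$. The second bound in \eqref{zone} now follows from \eqref{dVu}, Steps 1 and 2, and Gronwall's inequality.
\end{proof}

\subsection{Proof of Proposition \ref{p:tr}}
Since $|W|\ls\delta$, a trajectory can come near at most one edge. Along it, $\ell-c_*T$ decreases strictly in the first half of $[r_s,r_1]$ and increases strictly in the second half. So the times spent in a zone form a single interval. The bounds for $d$ and $\eta$ below hold as long as the trajectory remains in $\Lambda$, and they show that it cannot reach $\der\Lambda$. Uniqueness follows from Proposition \ref{p:fbp}(a), because $\nabla W$ is integrable in $t$ locally uniformly in $\Lambda$. By \eqref{tr}, it suffices to estimate $\nabla_yS$ in (a).

As all angles are less than $\pi$, the segment from a point to its nearest boundary point stays at distance $\gtrsim\ell$ from the corners. Since $W$ is tangent to the wall, $|(\log d)'|$ is bounded by a constant times $\delta$ plus the supremum of $|\nabla_yW|$ on this segment.

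\textbf{Case 1.} The trajectory does not meet the zone of an obtuse edge. By Proposition \ref{p:fbp}(a) and Lemma \ref{l:edge},
\[
|\nabla_yW|+|(\log d)'|\ls A(1+|\log d|)
\]
along it. So the values of $d$ at two times differ by a factor at most $Cd(y)^{-C\delta}$, and the derivative of the flow obeys the same bound. Since $|\nabla s_0|\ls\delta d^{4\beta-1}$, statements (a)--(c) follow.

\textbf{Case 2.} The trajectory lies in the zone of an obtuse edge exactly for $t_1<t<t_2$. By \eqref{zone}, $\eta$ is bounded below there, so $r_s<t_1<t_2<r_1$. On $[r_s,t_1]$ and on $[t_2,r_1]$ we have $|\nabla W|+|(\log d)'|\ls A$. So on each of these two intervals $d$ changes by a bounded factor, and the derivative of the flow is bounded. Their lengths are $\ell(t_1)/c_*$ and $\ell(t_2)/c_*$, so $\ell$ also changes by a bounded factor.

We always have $\eta\ls d\ls\eta^{1/\lambda}$. Use this at $t_2$, together with \eqref{L} and \eqref{zone}, to get
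\begin{equation}\label{etad}
\eta(t)^{1/\lambda}\gtrsim d(y)^{1+C\delta}\qquad(t_1\le t\le t_2).
\end{equation}
The norms $|\cdot|_*$ and $|\cdot|$ differ by at most a fixed power of $\eta$. So \eqref{zone} and \eqref{etad} give (c).

For $t\le t_1$, Proposition \ref{p:fbp}(b) gives
\begin{equation}\label{ph1}
|\nabla_yS|\ls\delta\,\big(\vr^{4\beta-1}\sin^{-\beta}\vt\big)(t_1)\le\delta\,\eta(t_1)^{(4\beta-1)/\lambda},
\end{equation}
because $\lambda\beta\le1-4\beta$. With \eqref{etad}, this proves (a) and (b) for $t\le t_1$.

Since $\lambda<2$ and $m>3\beta$, the first inequality in \eqref{ph1} also gives
\[
|dS|_*\ls\delta\vr^{4\beta-\lambda m}\sin^{-\beta}\vt\le\delta\eta^{2\beta-m}\qquad\text{at }t=t_1 .
\]
The quantity $dS(\xi)$ is constant along the linearized flow. So \eqref{zone} gives $|dS|_*\ls\delta\eta^{b-m}$ on $[t_1,t_2]$, with $b=2\beta-C\delta$. That is,
\begin{equation}\label{ph2}
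|S_w|\ls\delta\eta^b\sin^{-m}\vt,\qquad |S_\vt|\ls\delta\eta^b/\sin\vt .
\end{equation}
Hence $|\nabla_yS|\ls\delta\eta^b/d\ls\delta d^{b-1}$. This proves (a) on $[t_1,t_2]$, and both (a) and (b) on $[t_2,r_1]$.

It remains to prove (b) on $[t_1,t_2]$. The assumptions on $\xi$ give $|\xi^w|\ls1/\vr$ and, by tangency, $|\xi^\vt|\ls\sin\vt/\vr$. Since $m\le1/\lambda$, \eqref{ph2} and \eqref{etad} yield
\[
|\xi\cdot\nabla_yS|\ls\frac{\delta\eta^b}{\vr\sin^m\vt}\le\delta\eta^{b-1/\lambda}\ls\delta\,d(y)^{\frac32\beta-1}.
\]
This completes the proof. \qed

\section{Proof of Theorem \ref{t1}: Existence}\label{s:ex}

For $\sigma\le\delta\le\delta_1$ let $\mathcal E_\delta=\{e\in C^\beta(\overline\Lambda):|e|_\beta\le\delta\}$. For $e\in\mathcal E_\delta$ let $S$ solve \eqref{tr}, and define
\[
\mathcal Te=S(r_1,\cdot)-s^+-c_1f .
\]
Since $\Omega$ is a Lipschitz domain, Proposition \ref{p:tr}(a) gives $|S-s^+|_{3\beta/2;\Omega}\ls\delta$. Let $Y(y)$ be the initial point of the trajectory which ends at $y$. Then $\operatorname{dist}(Y(y),y)\ls\delta$, and by \eqref{s0}
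\[
|\mathcal Te|_0\le c_1|f\circ Y-f|_0+|K_2|_0\ls\delta^2+\sigma .
\]
By interpolation,
\[
|\mathcal Te|_\beta\le C(\delta^2+\sigma)^{1/3}\delta^{2/3}=C(\delta+\sigma/\delta)^{1/3}\delta .
\]
Take $\delta=C_*\sigma$ with $C_*$ large, and then $\sigma_1$ small. Then $\mathcal T$ maps $\mathcal E_\delta$ into itself.

The set $\mathcal E_\delta$ is convex and compact in $C(\overline\Lambda)$. Suppose that $e_k\to e$ uniformly in $\mathcal E_\delta$. By compactness and the uniqueness in Proposition \ref{p:fbp}, $\psi(e_k)\to\psi(e)$ in $C^1(\overline\Omega)$. So the corresponding fields $W$ and data $s_0$ converge uniformly. The trajectory of the limit field ending at $y\in\Lambda$ is unique, so the trajectories converge as well. Thus $\mathcal Te_k\to\mathcal Te$ pointwise in $\Lambda$, and uniformly by the H\"older bound. By the Schauder theorem, $\mathcal T$ has a fixed point $e$.

Define $f,\vphi$ by \eqref{str} with $\psi=\psi(e)$, and put $s=S\circ\Phi^{-1}$. Then \eqref{e} holds, and by Section \ref{s:fbp} these functions satisfy all conditions of Definition \ref{def}. The bounds for $\psi$ and $S$ give \eqref{est}. \qed

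\section{Uniqueness}\label{s:un}

Let $r(z)=\operatorname{dist}(z,\der\Gamma_{ex})$, so that $r=d$ on $\Gamma_{ex}$. For an exponent $\beta_1\in(0,\beta/4]$ to be chosen, and $v$ defined on $\Omega$ or on $\Gamma_{ex}$, put
\[
|v|_\flat=\sup_z r^{1-\beta}\big(|v(z)|+r^{\beta_1}[v]_{\beta_1;B(z,r/2)}\big).
\]

\begin{proposition}\label{p:con}
There is $\beta_1>0$ such that $|\mathcal Te_1-\mathcal Te_0|_\flat\ls\delta^{1/2}|e_1-e_0|_\flat$ whenever $\sigma\le\delta\le\delta_1$ and $e_0,e_1\in\mathcal E_\delta$.
\end{proposition}

\subsection{Proof of Theorem \ref{t2}}
Fix $\delta\le\delta_1$ so small that the Lipschitz constant in Proposition \ref{p:con} is less than one. Consider a solution as in the theorem, and define $\psi$ and $e$ by \eqref{str} and \eqref{e}. The exit condition gives $e=\mathcal B-c_1f-\varpi$. Hence $|\psi|_{1,\beta}+|e|_\beta\ls\delta_0+\sigma$. For small $\delta_0$ and $\sigma_2$ it follows that $e\in\mathcal E_\delta$ and $\psi=\psi(e)$.

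The function $s\circ\Phi$ is constant along trajectories, since they stay in the interior. So it is the solution of \eqref{tr}, and $e=\mathcal Te$. By Proposition \ref{p:con} there is at most one such $e$. For small $\sigma_2$, the solution of Theorem \ref{t1} belongs to the class under consideration. \qed

\subsection{A linear estimate with unbounded boundary data}
The corresponding estimate in \cite[Appendix B]{BF} uses square integrability of the boundary data, which is the source of the condition $\alpha>\frac12$. We use a fractional Hardy inequality instead.

\begin{lemma}\label{l:low}
The solution $\chi$ of \eqref{lin} satisfies
\[
|\chi|_0+|\nabla\chi|_\flat\le C(\beta_1)\big(|F|_\flat+|k_0|_{\beta_1}+|k_1|_\flat\big).
\]
\end{lemma}

\begin{proof}
Let the sum on the right be $1$, and put $a=(1-\beta)/2<\frac12$. On a Lipschitz domain, $\|d^{-a}v\|_{L^2(\Lambda)}\ls\|v\|_{H^a(\Lambda)}$; see \cite[\S1.4]{G}. Let $z_0\in\der\Gamma_{ex}$, and let $v\in H^1(\Omega)$ vanish outside $B_R=B(z_0,R)$, with $R$ small. The trace theorem, interpolation and Poincar\'e's inequality give $\|v\|_{H^a(\Gamma_{ex})}\ls R^{\beta/2}\|\nabla v\|_{L^2}$. Since $|k_1|\le d^{-2a}$, we have $\|d^ak_1\|_{L^2(\Gamma_{ex}\cap B_R)}\ls R^{(n-2+\beta)/2}$. Also $|F|\le r^{\beta-1}$, and $\der\Gamma_{ex}$ has codimension two. Therefore
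\begin{equation}\label{mor}
\int_{\Gamma_{ex}}|k_1v|+\int_\Omega|F||\nabla v|\ls R^{\frac{n-2}2+\beta}\|\nabla v\|_{L^2}.
\end{equation}

The same argument without localization, and \eqref{energy}, give $\|\chi\|_{H^1}\ls1$. By Lemma \ref{l:loc}, $\chi$ is bounded in $C^{1,\beta_1}$ near $S_0$. So $\mu_1\chi(r_s,\cdot)$ can be included in $k_1$.

In $B_R\cap\Omega$, compare $\chi$ with the solution $\tilde\chi$ of $\divg(\A\nabla\tilde\chi)=0$ which has zero flux on $\der\Omega$ and equals $\chi$ on $\der B_R\cap\Omega$. We estimate $\chi-\tilde\chi$ by \eqref{mor} and $\nabla\tilde\chi$ by Lemma \ref{l:loc}. For $R'<R$ this gives
\[
\int_{B_{R'}}|\nabla\chi|^2\ls\Big(\frac{R'}R\Big)^n\int_{B_R}|\nabla\chi|^2+R^{n-2+2\beta}.
\]
The iteration lemma \cite[Lemma 3.4]{HL} yields $\int_{B_R}|\nabla\chi|^2\ls R^{n-2+2\beta}$. Lemma \ref{l:loc}, on balls of radius comparable to $r(z)$, now gives $|\nabla\chi|_\flat\le C(\beta_1)$. The bound for $|\chi|_0$ follows by integration.
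\end{proof}

\subsection{Proof of Proposition \ref{p:con}}
\textbf{Step 1.} Put $e_\kappa=e_0+\kappa(e_1-e_0)$ for $0\le\kappa\le1$, and denote $\der_\kappa$ by a dot. The function $\chi=\der_\kappa\psi(e_\kappa)\in C^{1,\beta}$ solves the linearization of \eqref{lin}, \eqref{nl}. The linearized remainders are combinations of $\chi$ and $\nabla\chi$ with coefficients $O(\delta)$ in $C^\beta$. They can be absorbed in Lemma \ref{l:low}, so
\begin{equation}\label{D}
D:=|\chi|_0+|\nabla\chi|_\flat\le C(\beta_1)|e_1-e_0|_\flat .
\end{equation}
In particular $|\nabla\chi|\le DT^{\beta-1}$. Lemma \ref{l:loc} near $S_0$ gives $|\dot f|_{1,\beta}\ls D$.

The field $\xi=\dot W$ is tangent to the wall. Apply Lemma \ref{l:loc} to $\chi$ on balls of radius comparable to $T$, and in case (P) apply Schauder estimates on balls of radius comparable to $\dd$. We obtain
\begin{equation}\label{xi}
|\xi|+T^{\beta/2}[\xi(t,\cdot)]_{\beta/2}\ls DT^{\beta-1},\qquad
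\dd|\nabla\xi|\ls DT^{\beta-1}\ \text{ in case (P)}.
\end{equation}

\textbf{Step 2.} Fix $y\in\Lambda$. The trajectories ending at $y$ stay in a compact subset of $\Lambda$, on which $\nabla W$ has an integrable bound. So they are differentiable in $\kappa$, and
\begin{equation}\label{dT}
u(y):=\der_\kappa(\mathcal Te_\kappa)(y)=\dot s_0(Y(y))-c_1\dot f(y)-\int_{r_s}^{r_1}(\xi\cdot\nabla_yS)(t,X(t))\,dt .
\end{equation}
By \eqref{s0}, $|\dot s_0-c_1\dot f|\ls\delta D$. Also $|\dot f\circ Y-\dot f|\ls\delta D$. Proposition \ref{p:tr}(b) and \eqref{xi} bound the integral. Thus
\begin{equation}\label{u0}
|u(y)|\ls\delta D\,d(y)^{\frac32\beta-1}.
\end{equation}

\textbf{Step 3.} We claim that
\begin{equation}\label{u1}
[u]_{\beta/2;B(y,d/2)}\ls D\,d^{-N_1},\qquad d=d(y),
\end{equation}
with $N_1$ independent of $\beta_1$. The value of $N_1$ may increase from line to line. By \eqref{u0} it suffices to compare two points $y',y''$ whose distance $\varsigma$ is at most a small multiple of $d^{2N}$. By Proposition \ref{p:tr}(c), their trajectories stay within $Cd^{-N}\varsigma$ of each other, and this is small compared with their distance from the wall. By Proposition \ref{p:fbp}(a), the values of $\nabla W$ on the two trajectories differ by at most $Cd^{-N_1}T^{\beta/2-1}\varsigma^{\beta/2}$. This is integrable in $t$.

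By Duhamel's formula and Proposition \ref{p:tr}(c), the derivatives of the flow along the two trajectories differ by at most $Cd^{-N_1}\varsigma^{\beta/2}$. By Proposition \ref{p:fbp}(b), the same is true of $\nabla_yS$. Now \eqref{u1} follows from \eqref{dT}, \eqref{xi} and $|\dot s_0|_\beta\ls D$.

\textbf{Step 4.} Interpolate between \eqref{u0} and \eqref{u1}, with weight $\theta=2\beta_1/\beta\le\frac12$ on the latter:
\[
[u]_{\beta_1;B(y,d/2)}\ls\delta^{1/2}D\,d^{\frac32\beta-1-\theta N_1}.
\]
Choose $\beta_1$ so that $\theta N_1\le\beta/2$. Then $|u|_\flat\ls\delta^{1/2}D$. We conclude by \eqref{D} and integration in $\kappa$. \qed

\section{Proof of Theorem \ref{t3}: Re-entrant edges}\label{s:re}

\textbf{Step 1.} Let $\omega=\omega_j>\pi$. Map a neighborhood of the corner in $\Lambda$ conformally onto a half disc $\{|\mathsf z|<1,\ \operatorname{Im}\mathsf z>0\}$, so that the corner goes to $0$ and the two sides go into the real axis. Near $0$ we have $|dy/d\mathsf z|\approx|\mathsf z|^{\omega/\pi-1}$; see \cite[Theorem 3.9]{P}. Let $u_0$ be $\operatorname{Re}(1/\mathsf z)$ times a cut-off function of $|\mathsf z|$. Since $\omega>\pi$, we have $u_0\in L^2(\Lambda)\cap W^{1,1}(\Lambda)$, while $u_0\notin H^1(\Lambda)$.

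The function $u_0$ satisfies the Neumann condition, and its pointwise Laplacian is bounded and vanishes near the corner. A Lipschitz function $v$ on $\Lambda$ equals $v(y_j)+O(|\mathsf z|^{\omega/\pi})$, and $u_0$ has zero flux through small half circles. So Green's formula has no contribution from the corner, and $\int\nabla u_0\cdot\nabla v=-\int v\Delta u_0$. In particular $\int\Delta u_0=0$. Add to $u_0$ an $H^1$ solution of the Neumann problem with right side $-\Delta u_0$. We obtain a nonconstant function $u_*\in L^2\cap W^{1,1}$ with
\begin{equation}\label{dual}
\int_\Lambda\nabla u_*\cdot\nabla v=0\qquad\text{for all Lipschitz }v .
\end{equation}

\textbf{Step 2.} For $\varpi\in L^2(\Lambda)$ let $\psi_\varpi$ solve \eqref{lin} with $F=0$, $k_0=0$ and $k_1=-c_2\varpi$. Since $u_*$ is not constant, some Neumann eigenfunction $e_k$ with $\nu_k>0$ satisfies $\int e_ku_*\ne0$. We have $\psi_{e_k}=u(x)e_k(y)$, where $u\not\equiv0$ solves the differential equation in \eqref{ode}. For $V\in C_c^\infty(r_s,r_1)$ define a bounded functional on $H^1(\Omega)$ by
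\[
\mathcal F(\psi)=\int_\Omega a_1\psi_xV'(x)u_*(y).
\]
Then $\mathcal F(\psi_{e_k})=-\nu_k\int a_2uV\,dx\int e_ku_*$, and we fix $V$ so that this is not zero. By \eqref{energy} and density, there is $\varpi_0\in C_c^\infty(\Lambda)$ with $\mathcal F(\psi_{\varpi_0})\ne0$.

\textbf{Step 3.} Consider a solution with $\varpi=\varepsilon\varpi_0$, and let $\mathcal M$ be the left side of the inequality in the theorem. We may assume that $\mathcal M$ is small. Then $\psi$ is defined, $\|\psi\|_{C^1}\ls\mathcal M$, and $F,K_0,K_1,K_2$ are $O(\mathcal M^2)$ uniformly. The function $E=s\circ\Phi-s^+-c_1f(y)$ is $O(\mathcal M^2)$ on $S_0$, and
\[
\divg(E^2J)=-2c_1E\,J^y\cdot\nabla f=O(\mathcal M^2|E|).
\]
The field $E^2J$ is continuous on $\overline\Omega$ and tangent to the wall. Integration over $\Lambda$ and Gronwall's inequality give $\|e\|_{L^2}=\|E(r_1,\cdot)\|_{L^2}\ls\mathcal M^2$. By \eqref{energy},
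\[
\|\psi-\varepsilon\psi_{\varpi_0}\|_{H^1}\ls\mathcal M^2 .
\]

The field $\A\nabla\psi+F$ is bounded, so we may test \eqref{lin} with $Vu_*\in W^{1,1}(\Omega)$. By \eqref{dual} the term containing $a_2\nabla_y\psi$ vanishes. Hence
\[
\mathcal F(\psi)=-\int_\Omega F\cdot\nabla(Vu_*)=O(\mathcal M^2).
\]
It follows that $\varepsilon|\mathcal F(\psi_{\varpi_0})|\ls\mathcal M^2$, which is the assertion. \qed

\appendix
\section{Proofs of Lemmas \ref{l:sec} and \ref{l:loc}}

\begin{proof}[Proof of Lemma \ref{l:sec}]
Cut $(\mathbf N,G)$ into pieces supported at dyadic radii $\vr'$. In the variables $(\log\vr,\theta)$ the equation is a Neumann problem on a strip, with cosine modes of exponents $0,\pm\lambda,\pm2\lambda,\dots$. By separation of variables and local Schauder estimates, each piece has a solution $v'$ which vanishes at the vertex and satisfies
\[
\nabla v'=
\begin{cases}
\Oo\big(M(\vr')/\vr\big),&\vr\ge\vr',\\[2pt]
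a'\nabla P+\Oo\big(M(\vr')\vr^{2\lambda-1}/\vr'^{\,2\lambda}\big),&\vr\le\vr',
\end{cases}
\]
with $|a'|\ls M(\vr')/\vr'^{\,\lambda}$. The difference between $v$ and the sum of the $v'$ is harmonic, satisfies the Neumann condition, and is bounded by $C\epsilon$. So its gradient is $a''\nabla P+\Oo(\epsilon\vr^{2\lambda-1})$ with $|a''|\ls\epsilon$.

In case (i), each of the $O(|\log\vr|)$ pieces with $\vr'\ge\vr$ contributes $\Oo(\epsilon\vr^{\mu-1})$, and the other pieces form a geometric series. In case (ii), put $a=a''+\sum a'$. The error sums over $\vr'\le\vr$ are geometric because $\mu>\lambda$, and those over $\vr'\ge\vr$ are geometric because $\mu<2\lambda$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:loc}]
Suppose first that the ball meets an end, which we place at $x=0$. Subtract from $F$ the field $k(y)\mathbf n$, where $k$ and $\mathbf n$ are the datum and the normal on that end. This field is divergence free and tangent to the wall, so we may assume that the flux through the end is zero.

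In a chart, extend $F^x(0,\cdot)/a_1(0)$ to a $C^a$ function $G$, and let $G^{(x)}$ be its mollification at scale $|x|$. Then $\psi_1=-xG^{(x)}$ is bounded in $C^{1,a}$ by the norm of $G$, and $\der_x\psi_1=-G$ at $x=0$. Replace $\psi$ by $\psi-\psi_1$ and $F$ by $F+\A\nabla\psi_1$. Now $F^x=0$ on the end. Reflect $F^x$ oddly, and reflect $\psi$, $F^y$, $\A$ and the wall data evenly. This gives a weak solution with $C^a$ data and Lipschitz coefficients in a cylinder without that end.

Away from the edges, the assertion is now the classical Schauder estimate for the conormal problem \cite{L}. At a point of an edge, the frozen problem is the Neumann problem for the Laplacian in a wedge of opening $\omega_j<\pi$. Constant data on the two faces are matched by an affine function, since the two normals are independent.

Let $v$ solve the homogeneous frozen problem. Its derivatives in $x$ are also solutions, so they are locally bounded by the $L^2$ norm of $v$. Apply Lemma \ref{l:sec}(i) to $v$ and $v_x$ on each cross-section, with $\mu=\min\{2,\pi/\omega_j\}$. It shows that $\nabla v$ is H\"older continuous at the edge with any exponent $a'<\min\{1,\pi/\omega_j-1\}$. Choose $a'>a$. Then Campanato's comparison argument \cite[Chapter 3]{HL} applies on balls centered on the edge. Together with the estimates on balls which avoid the edge, this proves the lemma.
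\end{proof}

\end{document}
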